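# When do minimum-bias distributions decide between hadron production models?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimum-bias (MB) distributions on transverse energy $E_t$ have been interpreted with a two-component soft+hard model (TCM) and with a constituent-quark model (CQM). Each model has been called a proxy for the other, on the basis of simulated geometry and fitted source distributions. We obtain two exact results that need neither input. First, a TCM with a nonzero hard component and a model with $k$ identical constituents per nucleon can have the same p-p, p-A and A-A distributions if and only if $N_{bin}\le (k-1)N_{part}$ in the most central collisions. Second, the MB first moments of the three systems obey a parameter-free sum rule in both models, and in every model where the yield of a nucleon depends only on that nucleon and the opposite nucleus. Published ALICE data at 5.02 TeV violate the rule: the p-Pb mean transverse momentum exceeds its upper limit by $68\pm4$ MeV/$c$. Subject to a mild assumption about the p-Pb acceptance, the entire class is excluded as a joint description of hadron and transverse-momentum production.

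## I. Introduction

An MB distribution on $E_t$ or multiplicity $n_{ch}$ mixes collision geometry with the properties of the emitting sources. Neither is observed separately. Agreement with a model may therefore reflect the production mechanism, or only the freedom in those two inputs.

The PHENIX collaboration described its $E_t$ distributions with participant quarks and argued that the TCM is a proxy for quark counting [1], following Ref. [2]. Trainor argued the reverse [3]. He concluded that the similarity of the models is accidental and that the $E_t$ data fail to support the CQM. He also listed five conditions for a useful MB test, including control of peripheral centrality and a reference extrapolated from p-p collisions with a Glauber model.

Later studies took two directions. Glauber simulations were extended to other numbers of constituents [4,5], and a recent joint fit to four symmetric LHC systems favors four or five partons per nucleon [6]. Separately, the mean yield versus impact parameter and the variance in central collisions were reconstructed from MB data with a Gaussian fluctuation kernel [7,8]. The first approach tests one geometry and one family of source distributions at a time. The second does not identify a production mechanism.

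In this study we ask what can be decided when the source distributions and the subnucleon geometry are arbitrary. We find the exact condition under which the TCM and a constituent model can have identical MB distributions. We then derive a test of the additivity assumption common to both, and apply it to data without any centrality determination.

The paper is organized as follows. Sections II and III define the models and methods, and Sec. IV presents the data. Section V treats the proxy question. Section VI derives the sum rule and Sec. VII applies it. Sections VIII and IX contain the discussion and summary. Three appendices complete the proofs.

## II. $E_t$ and hadron production models

Let $X\ge0$ be a quantity summed over hadrons in a fixed acceptance, such as $E_t$ or $n_{ch}$. All systems are compared at the same collision energy. We abbreviate $n=N_{part}$ and $m=N_{bin}$.

### A. Constituent models

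In a *$k$-constituent model* an event has $N\le kn$ wounded constituents. They contribute independently to $X$, with one distribution common to all systems. The CQM has $k=3$.

The source distribution is arbitrary, and so is the distribution of $N$ in each system. We require only that $2\le N\le 2k$ in p-p collisions, with nonzero probability for both extremes.

### B. The two-component model

In the TCM [9] each participant makes a soft contribution and each binary collision makes a hard contribution. All contributions are independent. The soft and hard distributions are arbitrary but common to all systems and centralities, as in the linear-superposition reference of Ref. [3]. The hard fraction of the mean p-p yield is $x$.

### C. Additive models

Let $I$ and $J$ be the sets of projectile and target nucleons. Each nucleon is specified by its position and internal state, for example its quark coordinates. Let $Y(I,J)$ be the mean of $X$ for that configuration. We call a model *additive* if

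$$Y(I,J)=\sum_{i\in I}f(i;J)+\sum_{j\in J}\bar f(j;I),\tag{1}$$

with the same translation-invariant functions $f$ and $\bar f$ for all systems. The yield of a nucleon may depend on the opposite nucleus in any way, but not on its own companions. Statistical independence of the contributions is not assumed.

For the Glauber CQM, $f$ is proportional to the mean number of wounded quarks in nucleon $i$. For the TCM it is the soft yield of $i$ plus half the hard yield of its collisions. The class also contains:

- wounded constituents of any number, size or type [4,5,10,11], with or without a binary term;
- core-corona models with a fixed yield per core nucleon, the core being the multiply struck nucleons [12];
- any TCM in which the yield and spectrum of a nucleon vary with its own number of collisions.

## III. Analysis methods

### A. Generating functions

A normalized MB distribution is equivalent to its Laplace transform $L(s)=\langle e^{-sX}\rangle$. Let $u$, $v$ and $\varphi$ be the transforms for one soft, one hard and one constituent source. The TCM gives

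$$L_{pp}=u^2v,\qquad L_{pA}=u^2v\,g(uv),\qquad L_{AA}=\sum_{n,m}w_{nm}u^nv^m .\tag{2}$$

Here $w_{nm}$ is the probability of the pair $(n,m)$ in A-A collisions. In p-A collisions $n=m+1$, so $g(y)=\sum_{m=1}^{A}\pi_my^{m-1}$, where $\pi_m$ is the probability of $m$ collisions.

A $k$-constituent model gives

$$L_{pp}=P(\varphi),\qquad L_{pA}=Q(\varphi),\qquad L_{AA}=S(\varphi),\tag{3}$$

where $P$, $Q$ and $S$ are the generating polynomials of $N$. The polynomial $P$ has degree $2k$ and a root of multiplicity exactly two at the origin.

### B. Collision geometry

The participant path length is $\nu=2m/n$. We use only two properties of the nucleon geometry:

(a) Double collisions occur in p-A, so that $\pi_2>0$.

(b) There is a most central A-A class $(n_*,m_*)$ of nonzero probability, in which $n$ and $\nu$ both take their largest values.

We write $\nu_*=2m_*/n_*$. The bound $N\le kn$ gives $\deg S\le kn_*$.

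Property (b) holds whenever $n$ and $\nu$ increase together, as in the parametrization of Ref. [3]. It also holds for an untruncated Glauber model in which every projectile nucleon can strike every target nucleon. In that case $(n_*,m_*)=(2A,A^2)$ and $\nu_*=A$.

### C. First moments

The first moment of the MB cross section is

$$\Sigma_{AB}=\int dX\,X\,\frac{d\sigma_{AB}}{dX}=\int d^2b\,\langle Y(I,J)\rangle .\tag{4}$$

Events with nothing in the acceptance do not contribute.

As in Glauber models, the two nuclei are sampled independently. The internal state of any one nucleon has the free-proton distribution, whatever its position. Positions within a nucleus may be correlated in any way.

## IV. ALICE minimum-bias data

Table I lists results from Table 2 of Ref. [13]. They refer to charged particles with $|\eta|<0.8$ and $0.15<p_t<10$ GeV/$c$, in events with at least one such particle. The scalar sum of their $p_t$ is the tracking counterpart of $E_t$.

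The last column is our evaluation of $\langle p_t\rangle^2+\sigma^2(p_t)$. We add systematic uncertainties linearly throughout, which allows for the least favorable correlations.

**Table I.** MB mean multiplicities and moments of the inclusive spectra at $\sqrt{s_{NN}}=5.02$ TeV.

| System | $\langle n_{ch}\rangle$ | $\langle p_t\rangle$ (MeV/$c$) | $\sigma(p_t)$ (MeV/$c$) | $\langle p_t^2\rangle$ (GeV$^2/c^2$) |
|---|---|---|---|---|
| p-p | $8.21\pm0.10$ | $612.2\pm2.7$ | $520.2\pm1.0$ | $0.645\pm0.004$ |
| p-Pb | $25.51\pm0.25$ | $711.9\pm1.3$ | $619.8\pm1.1$ | $0.891\pm0.003$ |
| Pb-Pb | $682\pm13$ | $724.1\pm1.1$ | $564.9\pm1.0$ | $0.843\pm0.003$ |

## V. The TCM and CQM as proxies

### A. The equivalence threshold

*Fix $k\ge2$ and a nucleon geometry with properties (a) and (b). There exist a TCM with a nonzero hard component and a $k$-constituent model with identical p-p, p-A and A-A distributions if and only if*

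$$\nu_*\le 2(k-1).\tag{5}$$

For three quarks the threshold is $\nu_*=4$.

### B. Exact equivalence below the threshold

Choose $0<\alpha<\beta<1$, define $B_\alpha=1-\alpha+\alpha\varphi$ and likewise $B_\beta$, and set

$$u=\varphi\,B_\alpha^{\,k-1},\qquad v=B_\beta/B_\alpha .\tag{6}$$

For every event class,

$$u^nv^m=\varphi^{\,n}\,B_\alpha^{\,(k-1)n-m}\,B_\beta^{\,m}.\tag{7}$$

If $m\le(k-1)n$, the right side is the generating polynomial of a constituent number with $n\le N\le kn$. Each participant has one constituent that is certainly wounded. The other $(k-1)n$ constituents are wounded with probability $\alpha$, except that each binary collision raises this probability to $\beta$ for one of them. Both $N=2$ and $N=2k$ occur in p-p collisions.

We must also show that Eq. (6) defines a TCM. The function $u$ is a product of transforms of probability distributions. For $v$ we take a gamma source, $\varphi=(1+s/s_0)^{-\kappa}$ with $0<\kappa\le1$. Then

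$$v=\frac{1-\beta}{1-\alpha}+\frac{\beta-\alpha}{1-\alpha}\;\frac{1}{\alpha+(1-\alpha)(1+s/s_0)^\kappa}.\tag{8}$$

The last denominator is positive, equals one at $s=0$, and has a completely monotone derivative. Its reciprocal is therefore completely monotone and is the transform of a probability distribution (Ref. [14], Sec. XIII.4). Thus $v$ describes a hard emission that occurs with probability $(\beta-\alpha)/(1-\alpha)$ per binary collision.

The condition $m\le(k-1)n$ always holds in p-p and p-A collisions. It holds in all A-A collisions when Eq. (5) does. This proves sufficiency.

Replacing $s$ by $1-e^{-s}$ gives the same construction for negative-binomial multiplicities. The shape parameter $\kappa=0.23$ fitted in Ref. [6] lies in the allowed range.

The hard fraction need not be small. For $k=3$, $\alpha=0.13$ and $\beta=0.41$, Eq. (7) gives

$$\langle N\rangle=1.26\,N_{part}+0.28\,N_{bin}.\tag{9}$$

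A p-p collision then has 2.8 participant quarks and $x=0.1$. These are the CQM and conventional TCM values discussed in Refs. [1,3].

### C. Separation above the threshold

The construction ends when the binary collisions have used up the available constituents. Appendix A proves that no other choice of sources or weights can go further. For $\nu_*>2(k-1)$, Eqs. (2) and (3) are compatible only if $v\equiv1$, which means that there is no hard component.

For $\nu_*>2k$, Appendix B strengthens this to a statement about finite samples. Each TCM with a hard component lies a nonzero distance from the *whole* family of $k$-constituent models. Finitely many events therefore distinguish it from all of them at once.

The 200 GeV Au-Au parametrization in Eq. (1) of Ref. [3] reaches $\nu=4$ near fractional cross section 0.3 and ends at $\nu=5.95$. Along that mean trend, Eq. (7) with three quarks covers about 70% of the cross section. With four constituents it covers all of it. Event-wise fluctuations about the trend modify these figures.

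## VI. A sum rule for p-p, p-A and A-A collisions

Apply Eq. (1) to configurations with a single nucleon on one or both sides:

$$\begin{aligned}Y(i,J)&=f(i;J)+\textstyle\sum_j\bar f(j;i),\\ Y(I,j)&=\textstyle\sum_i f(i;j)+\bar f(j;I),\\ Y(i,j)&=f(i;j)+\bar f(j;i).\end{aligned}$$

Summing over nucleons eliminates the unknown functions:

$$Y(I,J)=\sum_iY(i,J)+\sum_jY(I,j)-\sum_{i,j}Y(i,j).\tag{10}$$

Now average over configurations and integrate over $\mathbf b$. In $Y(i,J)$ a shift of $\mathbf b$ absorbs the position of nucleon $i$, so each such term gives $\Sigma_{pB}$. The other terms give $\Sigma_{Ap}$ and $\Sigma_{pp}$ in the same way. Hence *every additive model satisfies*

$$\Sigma_{AB}=A\,\Sigma_{pB}+B\,\Sigma_{Ap}-AB\,\Sigma_{pp}.\tag{11}$$

No nuclear density or elementary cross section appears. Appendix C shows that the additive class is the largest one for which Eq. (10) holds.

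For $A=B$ and an acceptance symmetric about mid-rapidity, Eq. (11) becomes

$$2\,\Sigma_{pA}/A=\Sigma_{pp}+\Sigma_{AA}/A^2.\tag{12}$$

Let $h$ be any single-particle quantity. Write Eq. (12) once for $X=\sum h$ and once for $X=n_{ch}$, and divide. The p-A normalization cancels:

$$\langle h\rangle_{pA}=\frac{\langle h\rangle_{pp}+R\,\langle h\rangle_{AA}}{1+R},\qquad R=\frac{\sigma_{AA}\langle n_{ch}\rangle_{AA}}{A^2\sigma_{pp}\langle n_{ch}\rangle_{pp}}.\tag{13}$$

The cross sections refer to the same event classes as the mean multiplicities. The normalized p-A spectrum must therefore be a weighted average of the p-p and A-A spectra, with a weight that can be measured.

## VII. Challenging both models

### A. Argument from the mean transverse momentum

To satisfy Eq. (13) with $h=p_t$, the data in Table I would require

$$R=\frac{711.9-612.2}{724.1-711.9}\approx8 .\tag{14}$$

Even pure binary-collision scaling gives only $R=1$.

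The measured multiplicities give $R=1.92\times10^{-3}\,\sigma_{PbPb}/\sigma_{pp}$. The inelastic cross sections are about 7.7 b and 68 mb [15]. About 75% of inelastic p-p events, or 50 mb, have a charged particle in $|\eta|<1$, as follows from the ratio 4.25/5.70 of densities in Ref. [16].

To allow generously for the narrower acceptance of Table I, we adopt $\sigma_{pp}\ge40$ mb and $\sigma_{PbPb}\le8$ b. Including the multiplicity uncertainties, this gives $R\le0.4$. The right side of Eq. (13) increases with $R$ for these data, which leads to the limits in Table II.

**Table II.** Upper limits for p-Pb in any additive model, in the units of Table I.

| Quantity | Condition | Upper limit | Measured | Excess |
|---|---|---|---|---|
| $\langle p_t\rangle$ | $R\le1$ | $668\pm2$ | $711.9\pm1.3$ | $44\pm3$ |
| $\langle p_t\rangle$ | $R\le0.4$ | $644\pm2$ | $711.9\pm1.3$ | $68\pm4$ |
| $\langle p_t^2\rangle$ | any $R$ | $0.843\pm0.003$ | $0.891\pm0.003$ | $0.048\pm0.006$ |
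| $\langle p_t^2\rangle$ | $R\le0.4$ | $0.702\pm0.004$ | $0.891\pm0.003$ | $0.189\pm0.007$ |

The discrepancy can also be expressed as a prediction for Pb-Pb. An additive model with $R\le0.4$ that reproduces $\langle p_t\rangle$ in p-p and p-Pb must have

$$\langle p_t\rangle_{PbPb}=\langle p_t\rangle_{pPb}+\frac{\langle p_t\rangle_{pPb}-\langle p_t\rangle_{pp}}{R}\ \ge\ 961\pm11\ \text{MeV}/c.\tag{15}$$

The measured value is 25% below this limit.

### B. Argument from the second moment

A weighted average cannot exceed both of its inputs. Yet $\langle p_t^2\rangle$ is larger in p-Pb than in either p-p or Pb-Pb. This contradicts Eq. (13) for every $R$, and it uses no cross section or multiplicity.

### C. The p-Pb acceptance

The p-Pb laboratory acceptance is displaced from mid-rapidity by 0.465 units toward the Pb side, whereas Eq. (13) refers to a centered window. The two windows overlap by about 70%.

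To remove the excess in the second row of Table II, $\langle p_t\rangle$ would have to be at least 9% *lower* in the centered window. We assume that it is not. Spectra measured for $-1.3<\eta_{cm}<0.3$ support this assumption. They vary only slightly and are softer on the Pb side [17], so the observed trend would increase the excess.

## VIII. Discussion

### A. Relation to earlier model comparisons

References [1] and [3] each regarded one model as an approximate imitation of the other. Equation (7) shows that the imitation can be exact for all moments of $X$, and Eq. (5) gives the point beyond which it is impossible. To our knowledge neither statement has been made before.

Reference [3] sought the difference between the models mainly in peripheral collisions. That comparison relies on a particular simulated quark geometry. When the geometry is left free, a TCM of the form of Eq. (6) can be distinguished only through collisions with $\nu>2(k-1)$.

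For wounded nucleons, Eq. (11) follows at once from the participant-counting formula of Białas, Błeszyński and Czyż [18]. Related formulas have been used for specific constituent models [10,11]. What we add is the characterization of the full class and the test in Eq. (13), which is free of the p-A normalization.

Individual superposition models are already known to have difficulty with $\langle p_t\rangle$ versus multiplicity [19,20]. The contrast between p-Pb and Pb-Pb at high $p_t$ is also well known [17]. Table II shows that, for the $p_t$-integrated production, no choice of constituents, hard component or nuclear density within Eq. (1) can remove the disagreement.

### B. Limits of the results

The threshold is an exact statement about models. We have not bounded the number of events needed above it, which may be very large. Nor do we claim that the weights in Eq. (7) are those of a particular quark Glauber simulation.

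The data test applies at 5.02 TeV and concerns multiplicity and transverse momentum jointly. It does not exclude wounded-parton scaling of the multiplicity alone, as used in Ref. [6], and it does not question the presence of jets.

It also leaves nonadditive mechanisms open. These include nuclear shadowing, collective expansion, parton energy loss, the exclusive N-N collisions of Ref. [20], and the TCM of Ref. [3] when $x$ varies with the centrality of the whole event. The data require some nonadditive mechanism but do not select one.

## IX. Summary

Whether the TCM and a $k$-constituent model can be exact proxies is decided by one geometric quantity. For $\nu_*\le2(k-1)$ we constructed pairs with identical p-p, p-A and A-A distributions. For larger $\nu_*$ no such pair exists, whatever the source distributions and constituent weights.

Both models, in their Glauber implementations, belong to an additive class whose MB first moments obey Eq. (11). The 5.02 TeV data violate that relation by many times their systematic uncertainty, given the acceptance assumption of Sec. VII C. MB data from three collision systems can thus reject both models, and their additive generalizations, without a centrality measurement, a simulated geometry or a fit.

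## Appendix A: Separation above the threshold

Let $\rho=m_*/n_*>k-1\ge1$, and suppose that Eqs. (2) and (3) describe the same three distributions. We show that $v\equiv1$.

If $\varphi$ is constant, then $L_{pp}\equiv1$ and the claim follows. Otherwise put $z=\varphi$ and $y=uv$. Then

$$g(y)=\frac{Q(z)}{P(z)},\qquad u=\frac{P(z)}{y},\qquad v=\frac{y^2}{P(z)},\qquad \sum_{n,m} w_{nm}u^nv^m=S(z).\tag{A1}$$

Since $g$ is a nonconstant polynomial, $y$ is an algebraic function of $z$. Its irreducible equation defines a compact Riemann surface with one distinct branch of $y$ on each sheet (Ref. [21], Sec. 8). The functions $z$, $y$, $u$ and $v$ are meromorphic there, and Eqs. (A1) hold on the whole surface by analytic continuation. We write ord for the order of vanishing at a point, negative at a pole.

**1. Poles of $v$.** Suppose $v$ has a pole of order $\ell>0$ at a point where $z$ is finite, and let $\mu=\operatorname{ord}u$ there. We claim that

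$$\mu\ge\rho\,\ell .\tag{A2}$$

If instead $\mu<\rho\ell$, property (b) gives

$$\operatorname{ord}(u^nv^m)=n\mu-m\ell\ \ge\ n(\mu-\rho\ell)\ \ge\ n_*(\mu-\rho\ell).$$

Equality holds throughout only for $(n_*,m_*)$. That term then has a pole which no other term can cancel. This is impossible because $S(z)$ is finite.

**2. The function $y$ is rational.** At any point over $z=0$ we have $P=0$, so $2\operatorname{ord}u+\operatorname{ord}v>0$. There are two cases:

- If $v$ is regular there, then $2\operatorname{ord}y=(2\operatorname{ord}u+\operatorname{ord}v)+\operatorname{ord}v>0$.
- If $v$ has a pole, Eq. (A2) gives $\operatorname{ord}y=\mu-\ell\ge(\rho-1)\ell>0$.

Every branch of $y$ therefore tends to zero as $z\to0$.

All branches solve $g(y)=Q/P$. Since $g'(0)=\pi_2\ne0$, the polynomial $g$ is one-to-one near zero, and the branches coincide for small $z$. There is thus only one sheet, and $y$, $u$ and $v$ are rational functions of $z$.

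**3. The function $v$ is a polynomial.** Suppose $v$ has a finite pole. The orders $\mu$ and $\ell$ in the variable $z$ are integers, so Eq. (A2) gives $\mu\ge(k-1)\ell+1$. Then $P=u^2v$ has a root of multiplicity

$$2\mu-\ell\ \ge\ (2k-3)\ell+2\ \ge\ 2k-1 .$$

But $P$ has degree $2k$ and an exactly double root at zero, so none of its roots has multiplicity above $2k-2$. Hence $v$ has no finite pole.

**4. The function $v$ is constant.** Let $d=\deg v$. At large $z$ the relation $u^2v=P$ gives $u\propto z^{k-d/2}$. The term $u^nv^m$ therefore grows with exponent

$$n\left[k+\left(\frac mn-\frac12\right)d\right].$$

If $d>0$, the exponent is uniquely maximized at $(n_*,m_*)$, where it exceeds $kn_*$. This contradicts $\deg S\le kn_*$. Thus $v$ is constant, and normalization gives $v\equiv1$.

## Appendix B: Separation with finite samples

Let $\nu_*>2k$, so that $\rho>k$. We first show that Appendix A then holds without the requirement that both $N=2$ and $N=2k$ occur in p-p collisions. Write $D=\deg P$, with $2\le D\le2k$.

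Steps 1 and 2 are unchanged. In step 3 we now have $\mu\ge k\ell+1$, which would give a root of multiplicity at least $2k+1>D$. In step 4 the largest exponent is $n_*[D/2+(\rho-1/2)d]$, which exceeds $kn_*$ if $d\ge1$. Again $v\equiv1$.

Now fix a TCM with a nonzero hard component. Define its distance from a $k$-constituent model as the largest difference between their cumulative distributions, taken over the three systems. Suppose a sequence of constituent models had distance tending to zero.

Their weights lie in a compact finite-dimensional set. Their source distributions are tight, because the yield of one source cannot exceed the p-p total. A subsequence therefore converges in the weights and converges weakly in the source distribution. Finite convolutions preserve weak convergence, so the limit would reproduce the TCM exactly. That has just been excluded. The distance thus has a lower bound $\delta>0$.

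Take $M$ events in each system. By the inequality of Ref. [22], all three empirical distributions lie within $\delta/2$ of the true ones, except with probability at most $6\exp(-M\delta^2/2)$. This bounds the error probability for distinguishing the TCM from the entire constituent family.

## Appendix C: Algebraic structure of the sum rule

Suppose Eq. (10) holds for all configurations. Define

$$f(i;J)=Y(i,J)-\tfrac12\sum_jY(i,j),\qquad \bar f(j;I)=Y(I,j)-\tfrac12\sum_iY(i,j).$$

Substitution gives Eq. (1). Equations (1) and (10) are therefore equivalent.

For an arbitrary yield that vanishes when either set is empty, inclusion-exclusion gives a unique expansion

$$Y(I,J)=\sum_{I'\subseteq I}\ \sum_{J'\subseteq J}c(I',J')$$

over nonempty subsets. The right side of Eq. (10) counts each term with $|I'|=1$ or $|J'|=1$ exactly once, and it contains no other terms. Under the assumptions of Sec. III C, the violation of Eq. (11) equals the integrated contribution of terms with at least two nucleons from *each* nucleus.

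## References

[1] S. S. Adler *et al.* (PHENIX), Phys. Rev. C **89**, 044905 (2014).

[2] S. Eremin and S. Voloshin, Phys. Rev. C **67**, 064905 (2003).

[3] T. A. Trainor, arXiv:1402.4071.

[4] P. Bożek, W. Broniowski and M. Rybczyński, Phys. Rev. C **94**, 014902 (2016).

[5] C. Loizides, Phys. Rev. C **94**, 024914 (2016).

[6] R. Samanta, P. Bożek and W. Broniowski, arXiv:2607.16485.

[7] S. J. Das, G. Giacalone, P.-A. Monard and J.-Y. Ollitrault, arXiv:1708.00081.

[8] K. V. Yousefnia, A. Kotibhaskar, R. Bhalerao and J.-Y. Ollitrault, arXiv:2108.03471.

[9] D. Kharzeev and M. Nardi, Phys. Lett. B **507**, 121 (2001).

[10] A. Białas and A. Bzdak, Phys. Lett. B **649**, 263 (2007).

[11] A. Białas, arXiv:1202.4599.

[12] F. Becattini and J. Manninen, Phys. Lett. B **673**, 19 (2009).

[13] ALICE Collaboration, arXiv:2211.15326.

[14] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971).

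[15] C. Loizides, J. Kamin and D. d'Enterria, Phys. Rev. C **97**, 054910 (2018).

[16] ALICE Collaboration, arXiv:2211.15364, Table 3.

[17] ALICE Collaboration, arXiv:1405.2737.

[18] A. Białas, M. Błeszyński and W. Czyż, Nucl. Phys. B **111**, 461 (1976).

[19] B. Abelev *et al.* (ALICE), Phys. Lett. B **727**, 371 (2013).

[20] T. A. Trainor, arXiv:1708.09412, arXiv:1801.05862 and arXiv:2607.25017.

[21] O. Forster, *Lectures on Riemann Surfaces* (Springer, 1981).

[22] P. Massart, Ann. Probab. **18**, 1269 (1990).
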